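\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Supp}{\operatorname{Supp}}
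\newcommand{\length}{\operatorname{length}}
\newcommand{\cd}{\operatorname{cd}}

\title{Implicitization of rational maps by restriction to a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi:X\dto\PP^n$ be a generically finite rational map, where $X$ has dimension $n-1$ and is toric or arithmetically Cohen--Macaulay. Suppose that the base locus is finite and locally an almost complete intersection. Botbol proved that, in an explicit range of degrees, the determinant of the approximation complex of cycles is a power of the implicit equation times a product of linear forms. We give a short proof of this theorem. Along a general line, the matrix of linear syzygies presents a finite-dimensional vector space with a multiplication operator. The characteristic polynomial of that operator displays both the implicit equation and the extraneous factors, with their exponents. No spectral sequences or blow-up algebras are needed.
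\end{abstract}

\section{Introduction}

Passing from a parametrization of a hypersurface to its equation is one of the oldest problems of elimination theory, and geometric modeling has given it practical importance. Resultants solve it when there are no base points. To deal with base points, Sederberg and Chen \cite{SC95} built matrices out of the syzygies of the parametrization. Bus\'e and Jouanolou \cite{BJ03} placed the matrix of linear syzygies at the end of an approximation complex in the sense of Herzog, Simis and Vasconcelos \cite{HSV}, and computed the determinant of this complex for maps $\PP^{n-1}\dto\PP^n$. Almost complete intersection base points were admitted in \cite{BC05}, and the extraneous factors they produce were identified in \cite{BCJ09}.

After the work on surfaces in \cite{BD07,BDD09}, Botbol's thesis \cite{Bot} extended the method to arithmetically Cohen--Macaulay varieties and to toric varieties given by their Cox rings (see also \cite{Bot11a,Bot11b}). Its main theorem is as follows. Let $\phi:X\dto\PP^n$ be defined by forms of degree $\gamma$, with a base locus that is finite and locally an almost complete intersection, and let $H$ be the equation of its closed image. Then
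\[
 \det((\Zc_\bullet)_\mu)=H^{\deg(\phi)}\cdot G
\]
for every degree $\mu$ outside an explicit region $\mathfrak R_B(\gamma)$, where $G$ is a product of linear forms attached to base points. This is \cite[Thm.~7.3.4, Rem.~7.3.5]{Bot} for Cox rings and \cite[Cor.~3.3.10, Prop.~3.3.11]{Bot} for embedded varieties.

The proofs we know have four stages. One obtains local acyclicity from the criterion of \cite{HSV}. One then bounds the local cohomology of the Koszul cycles and, through spectral sequences, the torsion of the symmetric algebra. Next, one compares the symmetric and Rees algebras to find the factor $H^{\deg(\phi)}$. Finally, the exponents in $G$ come from the Poincar\'e series of a second approximation complex \cite[Lemma~6]{BCJ09}. The overview \cite{BD16} relies on these arguments, and the recent extension by Chen and Wang \cite{CW26} also goes through the first three stages.

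Here we replace the second stage by one diagram chase, and the last two by a characteristic polynomial. In general coordinates, let $I=(f_0,\dots,f_n)$ be the base ideal and let $J=(f_0,\dots,f_{n-2})$. The sheaf defined by $I/J$ has finite support, and $f_n/f_{n-1}$ acts on its sections. We show that the characteristic polynomial of this operator is the restriction of $\det((\Zc_\bullet)_\mu)$ to the line $T_0=\dots=T_{n-2}=0$. The points lying over the line contribute $H^{\deg(\phi)}$. A base point contributes a single eigenvalue, whose multiplicity is the length of $I/J$ there. Both versions of the theorem follow at once, and toric varieties need not be simplicial. One clause of the original statement needs a proviso: $G$ can fail to be prime to $H$ when the image is a hyperplane (Example~\ref{ex:plane}).

Several ingredients are known, and we prove them in the form we need. Lemma~\ref{lem:chase} is the standard chase along a complex that is exact off a small set \cite{GLP}, \cite[App.~B]{Laz}. Lemma~\ref{lem:proper} is the proper sequence criterion of \cite{HSV} in a single degree. The use of general linear combinations to obtain a proper sequence comes from \cite{BC05}, and the formula for the exponents from \cite{BCJ09}. Eliminating with multiplication operators is classical \cite[Ch.~2--3]{CLO}. Matrices of syzygies have also been restricted to curves in order to compute intersections as eigenvalues \cite{LBM}, as an application of the theorem. Our contribution is to identify the cokernel on a line directly (Proposition~\ref{prop:line}) and to derive the theorem from it.

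\subsection*{Organization}
Section~\ref{sec:setting} fixes the setting and states the textbook facts we use. Section~\ref{sec:tools} contains the two homological lemmas. The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} gives three examples. We do not discuss the separate results of \cite{Bot} on maps to $(\PP^1)^n$ and on multigraded regularity.

\section{General setting}\label{sec:setting}

Let $\kk$ be an algebraically closed field of any characteristic (see Remark~\ref{rem:field} for other fields), and let $n\ge2$. Points are closed points. Equations of hypersurfaces and determinants are taken up to a nonzero constant.

\subsection{The domain and its coordinate ring}
We treat two cases together.
\begin{itemize}
\item[(T)] $X$ is a non-degenerate toric variety of dimension $n-1$, and $R$ is its Cox ring, graded by $\G=\mathrm{Cl}(X)$, with irrelevant ideal $B$. So that determinants make sense, the spaces $R_\nu$ are assumed finite-dimensional. This is automatic if $X$ is complete.
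\item[(P)] $R$ is a standard graded Cohen--Macaulay domain of dimension $n$, $\G=\ZZ$, $B=R_+$ and $X=\operatorname{Proj}R$.
\end{itemize}
In both cases $R$ is a Cohen--Macaulay domain and $X$ is a Cohen--Macaulay variety, covered by charts $\operatorname{Spec}R[1/b]_0$ for homogeneous generators $b$ of $B$. Sheafification of graded modules is exact, and
\begin{equation}\label{eq:coh}
 H^0(X,\OO(\nu))=R_\nu,\qquad H^p(X,\OO(\nu))=H_B^{p+1}(R)_\nu\quad(p\geq1).
\end{equation}
For case (T), see \cite{Cox95} and \cite[Ch.~5 and 9]{CLS}.

For $x\in X$, put $R_x:=\bigoplus_\nu\OO(\nu)_x$. This is a graded localization of $R$. Its degree zero part $\OO_{X,x}$ is local, so its homogeneous non-units generate a proper ideal. Choose a maximal ideal containing them, and let $(A_x,\mm_x)$ be the localization of $R_x$ there. It is the local ring of $R$ at a prime outside $V(B)$, and its residue field is $\kk$. The annihilator of a homogeneous element is a homogeneous ideal, so for every graded $R$-module $P$,
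\begin{equation}\label{eq:test}
 \widetilde{P(\nu)}_x=(P\otimes_RR_x)_\nu\longrightarrow P\otimes_RA_x\quad\text{is injective}.
\end{equation}
Thus local statements on $X$ can be checked in the rings $A_x$.

A degree $\nu$ is \emph{Cartier at $x$} if $R_x$ has a unit of degree $\nu$. All degrees are Cartier at all points of a dense open set $X^\circ$, namely the torus in case (T) and $X$ itself in case (P).

\subsection{The map and its base locus}
Let $f_0,\dots,f_n\in R_\gamma$ generate the ideal $I$, and write $\kk[\T]=\kk[T_0,\dots,T_n]$. The base locus is $S:=\{x: IA_x\ne A_x\}$. At a point $x\notin S$ some $f_i$ is a unit of $R_x$, so we have a morphism
\[
 \phi=(f_0:\dots:f_n):X\setminus S\longrightarrow\PP^n .
\]
Fix $\mu\in\G$. Throughout the paper we make the following assumptions.
\begin{itemize}
\item[(H1)] The closed image of $\phi$ is a hypersurface, with irreducible equation $H\in\kk[\T]$.
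\item[(H2)] $S$ is finite, and for $x\in S$ the ideal $IA_x$ can be generated by $h_x+1$ elements, where $h_x$ is its height.
\item[(H3)] $H^p(X,\OO(\mu-p\gamma))=0$ for all $p\ge1$.
\end{itemize}
By (H1), $\phi$ is generically finite. Hence there is a dense open set $U\subset V(H)$ over which $\phi$ is finite and flat of degree $\deg(\phi)$. As $\dim(X\setminus X^\circ)\le n-2$, we may shrink $U$ so that $\phi^{-1}(U)\subset X^\circ$.

Let $V:=\kk[\T]_1$, and let $f:V\to R_\gamma$ be the linear map $T_i\mapsto f_i$.

\begin{defn}\label{def:L}
Let $S'$ be the set of $x\in S$ such that $IA_x$ needs exactly $n$ generators. For $x\in S'$, the surjection $V\to IA_x/\mm_xIA_x$ induced by $f$ has a one-dimensional kernel. We write $L_x$ for a linear form spanning it.

For $x\in S$, let $\Ic_x:=(IR_x)_0\subset\OO_{X,x}$. We write $e_x$ for the Hilbert--Samuel multiplicity of $\Ic_x$ and $d_x$ for the length of $\OO_{X,x}/\Ic_x$.
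\end{defn}

\subsection{The approximation complex}
Write $\varepsilon_i$ for $T_i$ regarded as an element of the exterior algebra $\bigwedge V$. The module $\bigwedge V\otimes R[\T]$ carries two anticommuting Koszul differentials, given by $\partial_f\varepsilon_i=f_i$ and $\partial_T\varepsilon_i=T_i$. Put
\[
 Z_i:=\ker\Big(\partial_f:\textstyle\bigwedge^iV\otimes R_\mu\to\bigwedge^{i-1}V\otimes R_{\mu+\gamma}\Big).
\]
The strand of degree $\mu$ of the approximation complex of cycles is
\[
 (\Zc_\bullet)_\mu:=(Z_\bullet\otimes\kk[\T],\ \partial_T).
\]
It depends only on $f$, and not on the basis of $V$. Its last map sends a syzygy $(b_0,\dots,b_n)\in R_\mu^{n+1}$ to $\sum b_iT_i\in R_\mu[\T]$. We denote the matrix of this map by $M_\mu$. By its \emph{maximal minors} we mean those of size $\dim R_\mu$.

Besides basic properties of Koszul complexes and Cohen--Macaulay rings, we use four facts.
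\begin{itemize}
\item[(F1)] If a bounded complex of finite free $\kk[\T]$-modules is acyclic and its $H_0$ is torsion, then its determinant is the gcd of the maximal minors of its last map \cite[App.~A, Thm.~34]{GKZ}.
\item[(F2)] The ideal of maximal minors of a presentation matrix depends only on the cokernel \cite[\S20.2]{Eis}.
\item[(F3)] Let $(A,\mm)$ be a Cohen--Macaulay local ring of dimension $r$ with infinite residue field, and let $\mathfrak q$ be $\mm$-primary. Then $r$ general linear combinations of generators of $\mathfrak q$ generate an ideal of colength $e(\mathfrak q)$ \cite[Thms.~14.13, 14.14, 17.11]{Mat}.
\item[(F4)] If a form with coefficients in a Noetherian local ring vanishes at a regular sequence, then its coefficients lie in the maximal ideal \cite[Thm.~16.2]{Mat}.
\end{itemize}

\section{Homological algebra tools}\label{sec:tools}

The first lemma lets us pass from local statements to global ones.

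\begin{lem}\label{lem:chase}
Let $\cdots\to\Cc_1\to\Cc_0\to\Cc_{-1}$ be a complex of coherent sheaves on $X$. Assume that its homology at $\Cc_p$ has finite support for $p\ge0$, and that $H^p(X,\Cc_p)=0$ for $p\ge1$. Then every global section of $\Cc_{-1}$ that lifts locally to $\Cc_0$ lifts globally.
\end{lem}

\begin{proof}
Let $\Bc_p\subset\Kc_p\subset\Cc_p$ be the boundaries and the cycles. For $p\ge0$, the group $H^{p+1}(\Kc_p)$ is a quotient of $H^{p+1}(\Bc_p)$, because $\Kc_p/\Bc_p$ has finite support. The latter group embeds in $H^{p+2}(\Kc_{p+1})$, because $H^{p+1}(\Cc_{p+1})=0$. Cohomology vanishes above $\dim X$, so descending induction gives $H^1(\Kc_0)=0$. Hence $H^0(\Cc_0)\to H^0(\Bc_{-1})$ is onto.
\end{proof}

For $0\le j\le n+1$, let $V_j\subset V$ be the span of $T_0,\dots,T_{j-1}$, and put $Z^j_i:=Z_i\cap(\bigwedge^iV_j\otimes R_\mu)$.

\begin{lem}\label{lem:proper}
Assume that $f_jZ^j_i\subset\partial_f(\bigwedge^{i+1}V_j\otimes R_\mu)$ for all $i\ge1$ and $0\le j\le n$. Then $(\Zc_\bullet)_\mu$ is acyclic.
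\end{lem}

\begin{proof}
We show by induction on $j$ that $C^j:=(Z^j_\bullet\otimes\kk[T_0,\dots,T_{j-1}],\partial_T)$ is acyclic. The complex $C^0$ is concentrated in degree $0$. Assume that $C^j$ is acyclic, and let $W\subset C^j$ be the subcomplex of those $w$ for which $f_jw$ is a $\partial_f$-boundary in $\bigwedge V_j\otimes R[T_0,\dots,T_{j-1}]$. By hypothesis $W_i=C^j_i$ for $i\ge1$. So $W$ is acyclic and the natural map $\iota:H_0(W)\to H_0(C^j)$ is injective.

If $z$ and $w$ do not involve $\varepsilon_j$, then $z+\varepsilon_j\wedge w$ is a $\partial_f$-cycle exactly when $\partial_fw=0$ and $f_jw=-\partial_fz$. Moreover,
\[
 \partial_T(z+\varepsilon_j\wedge w)=\partial_Tz+T_jw-\varepsilon_j\wedge\partial_Tw .
\]
Sending $z+\varepsilon_j\wedge w$ to $w$ therefore gives an exact sequence of complexes
\[
 0\to C^j_\bullet[T_j]\to C^{j+1}_\bullet\to W_{\bullet-1}[T_j]\to0 .
\]
It follows that $H_i(C^{j+1})=0$ for $i\ge2$, and that $H_1(C^{j+1})$ is the kernel of the connecting map $H_0(W)[T_j]\to H_0(C^j)[T_j]$. This map is $\kk[T_j]$-linear and sends $w\in H_0(W)$ to $T_j\,\iota(w)$ plus a term free of $T_j$. Looking at leading coefficients in $T_j$, we see that it is injective.
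\end{proof}

\section{The implicitization problem}\label{sec:main}

\subsection{General coordinates and acyclicity}
We are free to change the basis $T_0,\dots,T_n$ of $V$, always with $f_i=f(T_i)$. Given a basis, put
\[
 \ell:=\{T_0=\dots=T_{n-2}=0\}\subset\PP^n,\qquad J:=(f_0,\dots,f_{n-2}),\qquad\Jc_x:=(JR_x)_0 .
\]
Let $Q$ be a nonzero form divisible by $H$. Let $E\subset\PP^n$ be a closed set of codimension at least two containing $V(H)\setminus U$. We choose the basis so that:
\begin{itemize}
\item[(a)] $\ell\cap E=\emptyset$ and $Q(0,\dots,0,1)\ne0$;
\item[(b)] for $x\in S$, if $IA_x$ needs exactly $r$ generators, then $f_0,\dots,f_{r-1}$ generate it;
\item[(c)] for $x\in S$, if $\gamma$ is Cartier at $x$, then $\length(\OO_{X,x}/\Jc_x)=e_x$;
\item[(d)] each $f_j$ avoids those associated primes of $R/(f_0,\dots,f_{j-1})$ that do not contain $I$.
\end{itemize}
Such a basis exists. Each of (a), (b), (c) holds on a dense open set of bases: for (b) use Nakayama's lemma, and for (c) use (F3) after dividing the $f_i$ by a unit of degree $\gamma$. Condition (d) holds on a dense set, because once $T_0,\dots,T_{j-1}$ are chosen, $T_j$ only has to avoid finitely many proper subspaces of $V$.

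\begin{lem}\label{lem:local}
Let $x\in X$.
\begin{enumerate}
\item For $i\ge1$ and $0\le j\le n$, the Koszul homology $H_i(f_0,\dots,f_{j-1};A_x)$ is killed by $f_j$. It is zero if $x\notin S$.
\item $IA_x=(f_0,\dots,f_{n-1})A_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $x\notin S$. By (d), each $f_j$ acts injectively on $A_x/(f_0,\dots,f_{j-1})$, so the higher Koszul homology vanishes. By (a), $\phi(x)\ne(0:\dots:0:1)$, so one of $f_0,\dots,f_{n-1}$ is a unit of $A_x$.

Suppose $x\in S$, and put $h=h_x$. Since $A_x$ is Cohen--Macaulay, the associated primes of a regular sequence of length $j<h$ have height $j$, and so do not contain $I$. By (d) and induction, $f_0,\dots,f_{h-1}$ is a regular sequence in $A_x$. This gives (1) for $j\le h$. For $j>h$ we have $f_j\in(f_0,\dots,f_h)A_x$ by (H2) and (b), and (1) follows because an ideal kills its Koszul homology.

For (2) it remains to see that $h\le n-1$. Otherwise $f_0,\dots,f_{n-1}$ is a regular sequence in $A_x$. Take $c\ne0$ in the maximal ideal of $\OO_{X,x}$. The $n$ rational functions $c,f_1/f_0,\dots,f_{n-1}/f_0$ on $X$ satisfy a polynomial relation over $\kk$, which we may take not divisible by its first variable. Clearing denominators gives a form that vanishes at $f_0,\dots,f_{n-1}$ and has coefficients in $\kk[c]$, one of which is a unit of $A_x$. This contradicts (F4).
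\end{proof}

\begin{prop}\label{prop:acyclic}
Let $i\ge0$ and $0\le j\le n$. If an element of $\bigwedge^iV_j\otimes R_{\mu+\gamma}$ is a $\partial_f$-boundary in $\bigwedge V_j\otimes A_x$ for every $x$, then it lies in $\partial_f(\bigwedge^{i+1}V_j\otimes R_\mu)$. In particular, $(\Zc_\bullet)_\mu$ is acyclic.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:chase} to the truncated Koszul complex
\[
 \Cc_p=\textstyle\bigwedge^{i+1+p}V_j\otimes\OO(\mu-p\gamma),\qquad p\ge-1 .
\]
For $p\geq0$ its homology is supported on $S$, by Lemma~\ref{lem:local}(1) and \eqref{eq:test}. The required vanishing of cohomology is (H3), and the given element lifts locally by \eqref{eq:test}. This proves the first assertion. By Lemma~\ref{lem:local}(1), it applies to every element of $f_jZ^j_i$ with $i\ge1$. Lemma~\ref{lem:proper} then gives acyclicity.
\end{proof}

\subsection{The matrix of syzygies along a line}
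For a form or a matrix $F$ over $\kk[\T]$, write $F(s):=F(0,\dots,0,1,s)$.

By (a), $\ell\cap V(H)$ is a finite subset of $U$, so the set $Y:=S\cup\phi^{-1}(\ell)$ is finite. At a point outside $Y$, one of $f_0,\dots,f_{n-2}$ is a unit. Hence the sheaf $\Nc$ associated to $(I/J)(\mu+\gamma)$ is supported on $Y$, and
\[
 N:=H^0(X,\Nc)=\bigoplus_{x\in Y}N_x,\qquad N_x=(IR_x/JR_x)_{\mu+\gamma},
\]
is a finite-dimensional vector space. By Lemma~\ref{lem:local}(2) and \eqref{eq:test}, at each point $x$ we can write
\begin{equation}\label{eq:rel}
 f_n=a_xf_{n-1}+\sum_{i\le n-2}a_{x,i}f_i,\qquad a_x,a_{x,i}\in\OO_{X,x}.
\end{equation}
Let $\alpha$ be the endomorphism of $N$ that is multiplication by $a_x$ on each $N_x$.

\begin{prop}\label{prop:line}
The cokernel of $M_\mu(s)$ is isomorphic to $N[s]/(s-\alpha)N[s]$. Hence the maximal minors of $M_\mu(s)$ generate the ideal $(\det(s-\alpha))$ of $\kk[s]$.
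\end{prop}

\begin{proof}
Multiplication by $f_{n-1}$ maps $\OO(\mu)$ onto $\Nc$, by \eqref{eq:rel}. Use it to augment the Koszul complex of $f_0,\dots,f_{n-2}$:
\[
 \cdots\to\textstyle\bigwedge^2V_{n-1}\otimes\OO(\mu-2\gamma)\to V_{n-1}\otimes\OO(\mu-\gamma)\to\OO(\mu)\to\Nc .
\]
This complex is exact off $Y$. By (H3) and Lemma~\ref{lem:chase}, the map $\theta:R_\mu\to N$ that sends $b$ to the class of $bf_{n-1}$ is onto.

The image of $M_\mu(s)$ in $R_\mu[s]$ is generated by the elements $b+sc$, where $b,c\in R_\mu$ are the last two entries of a syzygy. This condition on $(b,c)$ says that
\[
 bf_{n-1}+cf_n\in f_0R_\mu+\dots+f_{n-2}R_\mu .
\]
By Proposition~\ref{prop:acyclic} with $i=0$ and $j=n-1$, it can be tested locally. By \eqref{eq:rel}, it is therefore equivalent to
\[
 \theta(b)+\alpha\,\theta(c)=0 .
\]
The pairs with $c=0$ give exactly $\ker\theta$. Modulo $\ker\theta$, the generator $b+sc$ becomes $(s-\alpha)\theta(c)$, and $\theta(c)$ takes every value in $N$ because $\theta$ is onto. This identifies the cokernel. The last assertion follows from (F2).
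\end{proof}

\subsection{The implicit equation and the extraneous factor}

\begin{thm}\label{thm:main}
Under {\rm(H1)--(H3)}, the complex $(\Zc_\bullet)_\mu$ is acyclic and $M_\mu$ has generic rank $\dim R_\mu$. There are integers $m_x\ge0$ such that
\[
 \det((\Zc_\bullet)_\mu)=\gcd(\text{maximal minors of }M_\mu)=H^{\deg(\phi)}\prod_{x\in S'}L_x^{m_x}.
\]
If $\gamma$ and $\mu$ are Cartier at $x\in S$, then $m_x=e_x-d_x>0$ when $x\in S'$, and $e_x=d_x$ otherwise.
\end{thm}

\begin{proof}
Acyclicity was shown in Proposition~\ref{prop:acyclic}. We compute $\det(s-\alpha)$ on the summands of $N$.

\emph{Points over the line.} Let $x\in\phi^{-1}(\ell)$. Then $x\in X^\circ$, and $f_{n-1}$ is a unit of $R_x$ by (a). So $N_x$ is isomorphic to $\OO_{X,x}/\Jc_x$, the local ring at $x$ of the scheme $\phi^{-1}(\ell)$, and $\alpha$ acts on it as $f_n/f_{n-1}=\phi^*s$. The sum of these local rings is free of rank $\deg(\phi)$ over $\kk[s]/(H(s))$, because $\phi$ is finite and flat over $U$. Together these points contribute $H(s)^{\deg(\phi)}$.

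\emph{Base points.} Let $x\in S$ and put $m_x:=\dim N_x$. The function $a_x-a_x(x)$ acts nilpotently on $N_x$, so $x$ contributes $(s-a_x(x))^{m_x}$. If $x\notin S'$, then $IA_x$ needs fewer than $n$ generators, by Lemma~\ref{lem:local}(2). In that case $IA_x=JA_x$ by (b), and $m_x=0$. If $x\in S'$, then \eqref{eq:rel} shows that
\[
 L_x=T_n-a_x(x)T_{n-1}-\sum_{i\le n-2}a_{x,i}(x)T_i ,
\]
so the contribution is $L_x(s)^{m_x}$.

If $\gamma$ and $\mu$ are Cartier at $x$, then $N_x\cong\Ic_x/\Jc_x$, and (c) gives
\[
 m_x=\length(\OO_{X,x}/\Jc_x)-\length(\OO_{X,x}/\Ic_x)=e_x-d_x .
\]
Here $\Ic_x$ and $\Jc_x$ generate $IA_x$ and $JA_x$. These ideals differ when $x\in S'$, so $m_x>0$ in that case.

\emph{From the line to $\PP^n$.} By Proposition~\ref{prop:line}, we have shown that the maximal minors of $M_\mu(s)$ generate the ideal $(F(s))$, where
\[
 F:=H^{\deg(\phi)}\prod_{x\in S'}L_x^{m_x}.
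\]
In particular they are not all zero. So the gcd $D$ of the maximal minors of $M_\mu$ is a nonzero form, and $D=\det((\Zc_\bullet)_\mu)$ by (F1).

The forms $D$, $H$ and $L_x$ do not depend on the basis of $V$. We may therefore run the argument again with $Q:=DH\prod L_x$, and with $E$ enlarged by two closed sets of codimension at least two: the common zeros of the maximal minors divided by $D$, and the pairwise intersections of the components of $V(Q)$. Take the integers $m_x$ and the form $F$ given by this new basis. Since $\ell$ misses the first set, $D(s)=F(s)$. Since $\ell$ misses the second set and $Q(0,\dots,0,1)\ne0$, the distinct irreducible factors of $Q$ restrict to pairwise coprime non-constant polynomials in $s$. Each of these factors thus has the same exponent in $D$ as in $F$. Hence $D=F$.
\end{proof}

We now recover the statements of \cite{Bot}. The region used there is
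\[
 \mathfrak R_B(\gamma):=\bigcup_{0<t<\min\{n,\,\cd_B(R)\}}(\mathfrak S_B(\gamma)-t\gamma),
 \qquad
 \mathfrak S_B(\gamma):=\bigcup_{q\ge0}\big(\Supp_\G H^q_B(R)+q\gamma\big).
\]
Here $\Supp_\G$ is the set of degrees in which a module is nonzero, and $\cd_B(R)$ is the largest $q$ with $H^q_B(R)\neq0$.

\begin{cor}[{\cite[Thm.~7.3.4]{Bot}}]\label{cor:toric}
In case {\rm(T)}, assume {\rm(H1)}, that the base locus is finite, and that $I$ is locally an almost complete intersection off $V(B)$. Then for all $\mu\notin\mathfrak R_B(\gamma)$,
\[
 \det((\Zc_\bullet)_\mu)=H^{\deg(\phi)}\cdot G,\qquad G=\prod_{x\in S'}L_x^{m_x}.
\]
The form $G$ is prime to $H$, unless $H$ is linear and $G\ne1$.
\end{cor}

\begin{proof}
Condition (H2) holds because $A_x=R_\pp$ for a prime $\pp\notin V(B)$. As $R_0$ is finite-dimensional, $X$ is not affine and $B\ne R$. So $\cd_B(R)\ge\operatorname{ht}B\ge2$ by \cite[Lemma~1.4]{Cox95}, and the term $t=1$ occurs in $\mathfrak R_B(\gamma)$. By \eqref{eq:coh}, the condition $\mu\notin\mathfrak S_B(\gamma)-\gamma$ gives (H3), and Theorem~\ref{thm:main} applies. Finally, an irreducible form of degree at least two is prime to every product of linear forms.
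\end{proof}

Only the part $\mathfrak S_B(\gamma)-\gamma$ of the region was used. The region appears in this form in \cite[\S3]{CW26}.

\begin{cor}[{\cite[Cor.~3.3.10, Prop.~3.3.11]{Bot}}]\label{cor:acm}
In case {\rm(P)}, let the $f_i$ have degree $d$, and let $a(R)$ be the largest degree in which $H^n_B(R)$ is nonzero. Assume {\rm(H1)}, and that the base locus is finite and locally defined by $n$ equations. Then for all $\mu\geq(n-1)d+a(R)+1$,
\[
 \det((\Zc_\bullet)_\mu)=H^{\deg(\phi)}\prod_{x\in S'}L_x^{e_x-d_x}.
\]
In particular, the determinant does not depend on $\mu$. It equals $H^{\deg(\phi)}$ if and only if the base locus is locally a complete intersection.
\end{cor}

\begin{proof}
Here $R_x=\OO_{X,x}[b,b^{-1}]$ with $\deg b=1$. So all degrees are Cartier, $h_x=n-1$, (H2) holds, and $S'$ is the set of base points that are not complete intersections. As $R$ is Cohen--Macaulay, (H3) reduces to $H^n_B(R)_{\mu-(n-1)d}=0$.
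\end{proof}

The bound in \cite{Bot} is $\max\{(n-2)d,\,(n-1)d-c\}$, where the constant $c$ (called $\gamma$ there, and normalized as in \cite[\S5.1]{Bot}) is $-a(R)-1$. Corollary~\ref{cor:acm} covers this range.

\begin{rem}\label{rem:field}
The varieties of \cite{Bot} are compactifications of open subsets of affine space, so they are geometrically integral. The hypotheses of both corollaries are preserved by extension of the ground field, and so are $(\Zc_\bullet)_\mu$, $H$ and $\deg(\phi)$. Acyclicity and the equality $\det((\Zc_\bullet)_\mu)=H^{\deg(\phi)}G$ therefore hold over any field, with $G$ splitting as above over the algebraic closure.
\end{rem}

\section{Examples}\label{sec:ex}

\begin{exmp}
Let $X=\PP^1\times\PP^1$, $\gamma=(a,b)$ and $\mu=(2a-1,b-1)$. Both $\mu-\gamma$ and $\mu-2\gamma$ have a coordinate equal to $-1$, so the corresponding line bundles have no cohomology and (H3) holds. The same is true for $\mu=(a-1,2b-1)$. For $\gamma=(2,3)$ we get the degrees $(3,2)$ and $(1,5)$ found in \cite[\S7.5]{Bot}.
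\end{exmp}

\begin{exmp}\label{ex:plane}
The exception in Corollary~\ref{cor:toric} does occur. On $\PP^2$, take
\[
 (f_0,f_1,f_2,f_3)=(u^2w,\ v^2w,\ uvw+u^3,\ u^2w).
\]
Then $H=T_3-T_0$. With $t=u/v$ we have $f_0/f_1=t^2$ and $f_2/f_1=t+t^3v/w$, so $\deg(\phi)=2$. The base ideal is $(w,u^3)$ at $(0:1:0)$ and $(u,v)^2$ at $x=(0:0:1)$. At the latter point $e_x=4$, $d_x=3$ and $L_x=H$. For $\mu\ge4$ the determinant is $H^3$, so $G=H$.
\end{exmp}

\begin{exmp}
If $\mu$ is not Cartier at $x$, the exponent $m_x=\dim N_x$ can differ from $e_x-d_x$. On $\PP(1,1,2)$, with coordinates $u,v,w$, take
\[
 (f_0,f_1,f_2,f_3)=(u^2w,\ uvw,\ v^2w,\ u^4).
\]
This map is birational onto the cone defined by $H=T_0T_2-T_1^2$, and (H3) holds for $\mu\ge5$. The set $S'$ consists of the singular point $x=(0:0:1)$, where $IR_x=(u,v)^2$ and $L_x=T_3$. In general coordinates, $IR_x/JR_x$ is free of rank one over $\kk[w,w^{-1}]$, generated by a quadric in $u,v$. Thus $m_x=1$ for even $\mu$ and $m_x=0$ for odd $\mu$. The determinant is $T_3H$ in even degrees and $H$ in odd degrees.
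\end{exmp}

\begin{thebibliography}{BDD09}

\bibitem[Bot]{Bot}
N.~Botbol, \emph{Implicitization of rational maps}, Ph.D. thesis, Universidad de Buenos Aires and Universit\'e Pierre et Marie Curie, 2010, arXiv:1109.1423.

\bibitem[Bot11a]{Bot11a}
N.~Botbol, \emph{Compactifications of rational maps, and the implicit equations of their images}, J. Pure Appl. Algebra \textbf{215} (2011), 1053--1068.

\bibitem[Bot11b]{Bot11b}
N.~Botbol, \emph{The implicit equation of a multigraded hypersurface}, J. Algebra \textbf{348} (2011), 381--401.

\bibitem[BD16]{BD16}
N.~Botbol and A.~Dickenstein, \emph{Implicitization of rational hypersurfaces via linear syzygies: a practical overview}, J. Symbolic Comput. \textbf{74} (2016), 493--512.

\bibitem[BDD09]{BDD09}
N.~Botbol, A.~Dickenstein and M.~Dohm, \emph{Matrix representations for toric parametrizations}, Comput. Aided Geom. Design \textbf{26} (2009), 757--771.

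\bibitem[BC05]{BC05}
L.~Bus\'e and M.~Chardin, \emph{Implicitizing rational hypersurfaces using approximation complexes}, J. Symbolic Comput. \textbf{40} (2005), 1150--1168.

\bibitem[BCJ09]{BCJ09}
L.~Bus\'e, M.~Chardin and J.-P.~Jouanolou, \emph{Torsion of the symmetric algebra and implicitization}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1855--1865.

\bibitem[BD07]{BD07}
L.~Bus\'e and M.~Dohm, \emph{Implicitization of bihomogeneous parametrizations of algebraic surfaces via linear syzygies}, ISSAC 2007, ACM, 69--76.

\bibitem[BJ03]{BJ03}
L.~Bus\'e and J.-P.~Jouanolou, \emph{On the closed image of a rational map and the implicitization problem}, J. Algebra \textbf{265} (2003), 312--357.

\bibitem[CW26]{CW26}
F.~Chen and Y.~Wang, \emph{Implicitization of rational hypersurfaces by syzygies with respect to coefficient ideals}, arXiv:2606.01415 (2026).

\bibitem[Cox95]{Cox95}
D.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

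\bibitem[CLO]{CLO}
D.~Cox, J.~Little and D.~O'Shea, \emph{Using algebraic geometry}, 2nd ed., Springer, 2005.

\bibitem[CLS]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[Eis]{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[GKZ]{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[GLP]{GLP}
L.~Gruson, R.~Lazarsfeld and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[HSV]{HSV}
J.~Herzog, A.~Simis and W.~V.~Vasconcelos, \emph{Koszul homology and blowing-up rings}, Commutative algebra (Trento, 1981), Dekker, 1983, 79--169.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

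\bibitem[LBM]{LBM}
T.~Luu Ba, L.~Bus\'e and B.~Mourrain, \emph{Curve/surface intersection problem by means of matrix representations}, SNC 2009, ACM, 71--78.

\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[SC95]{SC95}
T.~Sederberg and F.~Chen, \emph{Implicitization using moving curves and surfaces}, SIGGRAPH 1995, 301--308.

\end{thebibliography}
\end{document}
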